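# Bounded polynomial approximations of asymptotically optimal degree for the quantum singular value transform

Claude

*Autonomous unpublished manuscript*

## Abstract

The cost of a quantum singular value transform is the degree of a polynomial that approximates a target on a set $E$ while staying bounded by one on $[-1,1]$. We determine the exact exponential rate of such approximations for every target on a finite union of intervals, and we construct polynomials that attain it. For the even and odd step functions we give closed-form Chebyshev coefficients and an error bound valid at finite degree. At high accuracy these polynomials need at most half the degree prescribed for Rule's Gaussian-filtered ones, and their rate becomes optimal as the transition window shrinks. For linear amplitude amplification and matrix inversion we find two terms of the optimal error: $\log(1/\epsilon_N)=cN+CN^{1/3}\log^{2/3}N+o(N^{1/3})$, with $c$ and $C$ given by elliptic integrals.

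## 1 Introduction

Quantum signal processing [1] and the quantum singular value transform (QSVT) [2, 3] reduce the design of many quantum algorithms to the choice of one polynomial. With $N$ calls to a block-encoding of a matrix, QSVT applies a real polynomial $p$ of degree $N$ to its singular values. The polynomial must have definite parity and satisfy $|p|\le1$ on $[-1,1]$. It needs to be accurate only on a set $E$ known to contain the spectrum.

Throughout, $E\subset[-1,1]$ is a finite union of disjoint, nondegenerate closed intervals, and $f:E\to[-1,1]$ is continuous. We write $\|\cdot\|_E$ and $\|\cdot\|$ for the maximum norms on $E$ and $[-1,1]$. The smallest achievable error is

$$\epsilon_N=\min\{\|f-p\|_E:\ \deg p\le N,\ \|p\|\le1\}.\tag{1}$$

If $E$ is symmetric and $f$ is even or odd, symmetrizing $p$ gives it the right parity at no cost.

The basic targets are the step functions $\Theta^\pm(a;x)$, equal to $0$ for $|x|<a$, to $1$ for $x>a$, and to $\pm1$ for $x<-a$. They are fitted on
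$$D_\kappa(a)=\{x\in[-1,1]:\ |x|\le a-\kappa/2\ \text{ or }\ |x|\ge a+\kappa/2\}.$$
Improving on Low and Chuang [4], Rule [5] damps their Chebyshev series with a Gaussian filter. The resulting polynomials approximate a *smoothed* step to within a factor $O(\log N)$ of the best possible error, up to an exponentially small term. This does not compare them with $\epsilon_N$, because the smoothing itself has a cost.

Without the constraint $\|p\|\le1$, the rate of best approximation is given by the Bernstein–Walsh theorem [6]. For the sign function on two intervals, Eremenko and Yuditskii [7, 8] found exact asymptotics, sharpening bounds of Fuchs. An unconstrained approximant can, however, be exponentially large outside $E$, and then it is useless for QSVT.

Less is known about the constrained problem. The general constructions in [2, 9] bound the degree up to unspecified constants. Dong, Larsen, Lin and Sarkar [10] treat (1) numerically. The closest analytic result is due to Wu [11], who finds the leading high-accuracy behavior for the target $1/x$ after passing to the limit of infinite condition number.

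In this work we find the exponential rate of $\epsilon_N$ for all $f$ and $E$. We then give more precise results for step functions, linear amplification and inversion.

## 2 Bounded polynomial approximations of optimal rate

The rate is governed by how fast a bounded polynomial can grow away from $E$ when it is exponentially small on $E$. This growth is described by a weighted extremal function in the sense of [12]. Let $g(z)=\log|z+\sqrt{z^2-1}|$ and $g_E$ be the Green functions of the complements of $[-1,1]$ and $E$, with pole at infinity.

**Lemma 1.** *For each $c>0$ there is a unique continuous function*
$$u_c(z)=C_c+\int\log|z-t|\,d\mu_c(t)$$
*on $\mathbb C$, with $\mu_c$ a probability measure on $[-1,1]$, such that*
$$u_c=-c\ \text{ on }E,\qquad u_c\le0\ \text{ on }[-1,1],\qquad u_c=0\ \text{ on }\operatorname{supp}\mu_c\setminus E.\tag{2}$$
*Put $\Omega_c=\{z:u_c(z)<0\}$, and let $c<c'$.*

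*(a) If $\deg q\le n$, $\|q\|\le B$ and $\|q\|_E\le Be^{-nc}$, then $|q|\le Be^{nu_c}$ on $\mathbb C$.*

*(b) $u_c\ge u_{c'}$, and $u_c\ge tu_{c'}+(1-t)g$ with $t=c/c'$.*

*(c) Each component of $\Omega_c$ meets $\mathbb R$ in a single interval, and that interval meets $E$.*

*(d) $\overline{\Omega_c}\subset\Omega_{c'}$.*

Call $c$ **admissible** if $f$ extends holomorphically to $\Omega_c$ and the extension satisfies $|f|\le1$ on $\Omega_c\cap[-1,1]$. Let $c_*\in[0,\infty]$ be the supremum of the admissible values, with $c_*=0$ if there are none.

Our general polynomials have the form

$$p=H-A\,\sigma\,Q^2.\tag{3}$$

Here $Q$ has simple real zeros $x_1,\dots,x_m$. The polynomial $H$, of degree at most $2m-1$, matches the value and first derivative of an extension $F$ of $f$ at each $x_j$. The constant $A$ is positive, and $\sigma$ is a fixed polynomial that has the sign of $F$ where $|F|$ is large. The interpolation error is a multiple of $Q^2$, so the last term can push $p$ back into $[-1,1]$ without changing the rate. The use of double nodes to control the sign of an error goes back to Markov and Stieltjes.

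For step functions a closed form is available. Let $0<\kappa<1$ and $0\le a<1-\kappa/2$, and define $\alpha,\nu,h$ by
$$\alpha\pm\nu=\arccos(a\mp\kappa/2),\qquad h=\operatorname{artanh}(\sin\nu)\ge\nu .$$
For $0\le n\le N$ with $N-n$ even, let
$$w_n=\sum_{k\ge0}\binom{(N+n)/2}{k}\binom{(N-n)/2}{k}\sin^{2k}\nu ,$$
and let $w_n=0$ for $N-n$ odd. With $T_n$ the Chebyshev polynomials, set

$$G_N(x)=\frac{2\alpha w_0+4\sum_{n=1}^N w_n\dfrac{\sin n\alpha}{n}\,T_n(x)}{\pi w_0+4\sum_{n=1}^N w_n\dfrac{\sin(n\pi/2)}{n}}.\tag{4}$$

The weights $w_n$ form Saramäki's window [13], a discrete relative of Kaiser's [14]. The window is classical. What we supply is the error bound for (4).

Amplification and inversion can be treated together. Let $b,\Gamma\in(0,1)$ with $b\ne\Gamma$, and put
$$F_b(x)=\begin{cases}x/b,&|x|\le b,\\ b/x,&|x|\ge b,\end{cases}\qquad 
E=\begin{cases}[-\Gamma,\Gamma],&\Gamma<b,\\ \{\Gamma\le|x|\le1\},&\Gamma>b.\end{cases}\tag{5}$$
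The target $f=F_b|_E$ is linear amplification in the first case and inversion in the second. With $\beta_-=\min(\beta,\Gamma)$ and $\beta_+=\max(\beta,\Gamma)$, define

$$c(\beta)=\int_{\beta_-}^{\beta_+}\left|\frac{\beta^2-x^2}{(x^2-\Gamma^2)(1-x^2)}\right|^{1/2}dx.\tag{6}$$

Our results are the following five theorems. Theorem 1 gives the optimal rate, and Theorem 2 attains it. Theorem 3 concerns the step polynomials (4). Theorems 4 and 5 concern problem (5). All proofs are in Appendices A–F.

**Theorem 1.** *For every $f$ and $E$,*
$$\limsup_{N\to\infty}\epsilon_N^{1/N}=e^{-c_*}.$$
*If $f$ agrees with a rational function on each interval of $E$, the limit exists.*

**Theorem 2.** *Let $0<c<c_*$. Choose nodes with $\mu_c([-1,x_j])=(j-\frac12)/m$, and put $Q(x)=e^{mC_c}\prod_{j=1}^m(x-x_j)$. There are a smooth extension $F:[-1,1]\to[-1,1]$ of $f$, a polynomial $\sigma$ and a constant $A_0$, all independent of $m$, such that the polynomial (3) with $A=A_0m^{-5}$ satisfies*
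$$\|p\|\le1,\qquad \|p-f\|_E=O(m^{-1}e^{-2mc})$$
*for all large $m$. Its degree is at most $2m+\deg\sigma$.*

**Theorem 3.** *Take $N$ even for $\Theta^+$ and odd for $\Theta^-$. Suppose $(N+1)h\ge2$, and put*
$$\delta=\frac{4\,e^{-(N+1)h}}{\sqrt{(N+1)\sin\nu}}.$$
*Then $|G_N-\Theta^\pm|\le\delta$ on $D_\kappa(a)$. On $[-1,1]$, $G_N$ stays within $\delta$ of $[0,1]$ in the even case and of $[-1,1]$ in the odd case. Hence $G_N/(1+\delta)$ is bounded by one and has error at most $2\delta$. This error is at most $\epsilon$ once*
$$N+1\ge\frac1{2h}\,W\!\left(\frac{128\,h}{\epsilon^2\sin\nu}\right),$$
*where $W$ is the Lambert function.*

**Theorem 4.** *Let $Q$ be a real polynomial of degree $m\ge1$ whose zeros $x_j$ are real, simple, symmetric about $0$ and different from $\pm b$. Put*
$$A=\frac{2}{b\,Q(b)^2}\Big(\sum_j\frac1{(b-x_j)^2}\Big)^{-1/2},\qquad B=(1+1/b)A .$$
*Take $F=F_b$ and $\sigma(x)=x/b$ in (3). Then $p$ is odd, has degree $2m+1$, and satisfies $|p-F_b|\le BQ^2$ on $[-1,1]$. If $B\|Q\|^2\le1$, then $\|p\|\le1$.*

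**Theorem 5.** *For problem (5), as $N\to\infty$,*
$$\log\frac1{\epsilon_N}=c(b)\,N+C\,N^{1/3}\log^{2/3}N+o(N^{1/3}),$$
*where*
$$C=|c'(b)|\left(\frac{|b^2-\Gamma^2|(1-b^2)}{2b}\right)^{1/3}.$$
*Polynomials from Theorem 4 attain this expansion.*

### 2.1 Remarks

When $E=[-1,1]$, the sets $\Omega_c$ are the Bernstein ellipses and Theorem 1 is Bernstein's theorem. In general, boundedness has two effects. It deforms the level curves of $g_E$ into those of $u_c$. It also makes a point where the continuation of $f$ leaves $[-1,1]$ as much of an obstruction as a singularity.

For a piecewise rational target with $0<c_*<\infty$, the least degree giving error $\epsilon$ is
$$N(\epsilon)=(1+o(1))\,\frac{\log(1/\epsilon)}{c_*}.$$
For problem (5), with $L=\log(1/\epsilon)$, Theorem 5 refines this to
$$N(\epsilon)=\frac{L}{c(b)}-\frac{C}{c(b)^{4/3}}L^{1/3}\log^{2/3}L+o(L^{1/3}).$$

For a piecewise constant target, Lemma 1(c) gives a simple test: *$c$ is admissible exactly when $u_c$ has a zero in every gap of $E$ across which $f$ changes value.*

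In examples, $u_c$ can be written down and then identified by uniqueness. Suppose $\psi$ is holomorphic off $[-1,1]$, real on the rest of the real axis, asymptotic to $1/z$, and has $\operatorname{Im}\psi\le0$ in the upper half-plane. Then $\psi(z)=\int d\mu(t)/(z-t)$ for a probability measure $\mu$. Its potential $\operatorname{Re}\int\psi\,dz$ is constant on each interval where $\psi$ has imaginary boundary values, so it remains only to check the levels in (2). For every $\psi$ used below, the sign condition holds because the boundary argument takes only the values $0,-\pi/2,-\pi$.

### 2.2 The notion of "optimal"

Our benchmark is $\epsilon_N$ itself, with no intermediate smoothing. By the polynomial method [15], it is also a lower bound for circuits that are not of QSVT form.

Indeed, suppose a circuit makes $N$ calls to a block-encoding, its inverse or their controlled versions. Suppose it block-encodes $f(X)$ with error $\epsilon$ for every Hermitian $X$ with spectrum in $E$. Feed it the $2\times2$ reflection with entries $\cos\xi,\sin\xi,\sin\xi,-\cos\xi$. The output block is a trigonometric polynomial in $\xi$ of degree at most $N$ and modulus at most one. The even part of its real part is a polynomial in $\cos\xi$ that competes in (1). Hence $\epsilon\ge\epsilon_N$.

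For piecewise rational targets of definite parity on a symmetric set, $1/c_*$ is therefore the exact leading constant in the query complexity.

## 3 Applications

### 3.1 Sign function

Let $f=\operatorname{sign}x$ on $E=\{l\le|x|\le r\}$. The case $r<1$ arises when the block-encoding is subnormalized. Here
$$g_E(z)=\tfrac12\,g\!\left(\frac{2z^2-l^2-r^2}{r^2-l^2}\right),\qquad g_E(0)=\operatorname{artanh}(l/r).$$

If $l^2+r^2\ge1$, the maximum of $g_E$ on $[-1,1]$ is at $0$. Then $u_c=g_E-c$ for $c\ge g_E(0)$, and the test in Sec. 2.1 gives $c_*=\operatorname{artanh}(l/r)$. This is the unconstrained rate of [7].

If $l^2+r^2<1$, that rate is unattainable. For $r<\beta\le1$, let
$$\psi(z)=\frac{z\sqrt{z^2-\beta^2}}{\sqrt{(z^2-l^2)(z^2-r^2)(z^2-1)}}.$$
Choose $\beta$ so that $\int_0^l|\psi|=\int_r^\beta|\psi|$. Such a $\beta<1$ exists by continuity. The right side tends to zero as $\beta\downarrow r$ while the left does not, and at $\beta=1$ the two sides are $g_E(0)<g_E(1)$.

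The potential of $\psi$, normalized to vanish at $0$, then also vanishes on $\beta\le|x|\le1$ and satisfies (2). By Lemma 1(d), no larger $c$ is admissible. Thus
$$c_*=\int_0^l\sqrt{\frac{\beta^2-x^2}{1-x^2}}\;\frac{x\,dx}{\sqrt{(l^2-x^2)(r^2-x^2)}}\;<\;\operatorname{artanh}(l/r).$$

The setting of [5] is $l=\kappa/2$, $r=1$. There Theorem 3 has exactly the optimal rate, $h=c_*$. Theorem 1 of [7] gives the unconstrained error for odd $N$ as
$$\Lambda_N\sim(1+l)\sqrt{2/\pi}\;\frac{e^{-(N+1)h}}{\sqrt{(N+1)l}},$$
and $\epsilon_N=2\Lambda_N/(1+\Lambda_N)$ by [11]. So the error of $G_N/(1+\delta)$ is asymptotically within a factor $\sqrt{8\pi}<5.1$ of $\epsilon_N$.

### 3.2 Eigenvalue thresholding and phase estimation

Thresholding uses $1-\Theta^+$, and phase estimation uses $1-2\Theta^+$ with $a=1/\sqrt2$ [3]. By Theorem 3, the polynomials $(1-G_N)/(1+\delta)$ and $(1-2G_N)/(1+2\delta)$ are bounded by one. Their errors are at most $2\delta$ and $4\delta$.

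Let $l=a-\kappa/2>0$, $r=a+\kappa/2$ and $E=D_\kappa(a)$. The function $g_E$ has equal maxima in the two gaps, at points $\pm t$. As in Sec. 3.1, these targets and $\Theta^\pm$ all have the classical rate
$$c_*=g_E(t)=\frac12\int_l^r\frac{|x^2-t^2|\,dx}{\sqrt{(x^2-l^2)(r^2-x^2)(1-x^2)}},$$
where $t$ makes the same integral vanish without the absolute value.

For fixed $a$ and small $\kappa$, the integrand equals
$$\frac{|x-t|}{\sqrt{(x-l)(r-x)}}\cdot\frac{1+O(\kappa)}{\sqrt{1-a^2}}.$$
Hence $t=a+O(\kappa^2)$, and
$$c_*=\frac{\kappa\,(1+O(\kappa))}{2\sqrt{1-a^2}}=h\,(1+O(\kappa)).$$

For total error $\epsilon\to0$, Theorems 1–6 of [5] prescribe a degree of at least $(2+o(1))\log(1/\epsilon)/\nu$. Theorem 3 needs $(1+o(1))\log(1/\epsilon)/h$, which is asymptotically at most half as much. No circuit can improve on this by more than a factor $1+O(\kappa)$, and Theorem 2 removes that factor.

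### 3.3 Linear amplitude amplification

Here $\Gamma<b$ in (5). Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals, as functions of the parameter. For $b\to0$ with $\Gamma/b$ fixed, (6) gives
$$c(b)\sim b\,\big[\mathbf K(1-\Gamma^2/b^2)-\mathbf E(1-\Gamma^2/b^2)\big].$$

The choice in [5] is $b=2\Gamma$. Then $c(b)\approx1.89\,\Gamma$ for small $\Gamma$, and the optimal degree is about $0.53\,\Gamma^{-1}\log(1/\epsilon)$. The prescription of [5], with its window $\kappa=\Gamma$, gives about $4\,\Gamma^{-1}\log(1/\epsilon)$. That is larger by a factor of about $7.6$, or $3.8$ if the window is widened to $\kappa=2\Gamma$.

Part of the saving has a simple source. Multiplying $x/b$ by an accurate step makes the polynomial exponentially small for $|x|>b$, where it only needs to be bounded.

### 3.4 Matrix inversion

Here $\Gamma>b$ in (5). The condition number is $1/\Gamma$ and the normalization is $b$. For $\Gamma\to0$ with $\rho=b/\Gamma$ fixed,
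$$c(b)\sim\Gamma\,\big[\mathbf E(1-\rho^2)-\rho^2\,\mathbf K(1-\rho^2)\big].$$
The bracket is the quantity that Wu [11] found in the limiting problem for entire functions. Theorem 5 gives the rate at every finite condition number, together with the next term.

### 3.5 Boundedness

The polynomials above are bounded exactly, not just up to the approximation error. Theorem 1 also shows when the bound rules out exponential convergence. If $b=\Gamma$, then $x/b$ and $b/x$ exceed one immediately outside their fitting sets, so $c_*=0$. This applies to the amplification and inversion benchmarks of [10]. Their threshold benchmark has $c_*>0$, although it too reaches the value one.

## 4 Summary

We have determined the exponential rate of bounded polynomial approximation on any finite union of intervals, and attained it by Hermite interpolation with a one-sided correction. This fixes the leading constant in the cost of step functions, amplification and inversion. For the last two we have also found the next term.

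For $\Theta^\pm$ on $D_\kappa(a)$, the optimal rate coincides with the classical unconstrained one. The closed form (4) reaches it exactly for $a=0$, and up to a factor $1+O(\kappa)$ for fixed $a>0$. Theorems 3 and 4 hold at finite degree. Theorems 1, 2 and 5 are asymptotic for fixed $f$ and $E$, and we have not made their remainders explicit.

## References

[1] G. H. Low and I. L. Chuang, Phys. Rev. Lett. **118**, 010501 (2017).

[2] A. Gilyén, Y. Su, G. H. Low and N. Wiebe, *Quantum singular value transformation and beyond*, STOC 2019; arXiv:1806.01838.

[3] J. M. Martyn, Z. M. Rossi, A. K. Tan and I. L. Chuang, PRX Quantum **2**, 040203 (2021).

[4] G. H. Low and I. L. Chuang, *Hamiltonian simulation by uniform spectral amplification*, arXiv:1707.05391.

[5] E. Rule, *Nearly optimal polynomial approximations for the quantum singular value transform*, arXiv:2607.12190.

[6] J. L. Walsh, *Interpolation and Approximation by Rational Functions in the Complex Domain*, AMS (1935).

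[7] A. Eremenko and P. Yuditskii, *Uniform approximation of sgn x by polynomials and entire functions*, arXiv:math/0604324.

[8] A. Eremenko and P. Yuditskii, *Polynomials of the best uniform approximation to sgn(x) on two intervals*, arXiv:1008.3765.

[9] E. Tang and K. Tian, *A CS guide to the quantum singular value transformation*, arXiv:2302.14324.

[10] Y. Dong, J. B. Larsen, L. Lin and R. Sarkar, *Constrained minimax approximation for quantum signal processing*, arXiv:2608.30937.

[11] H. Wu, *Degree and normalization frontiers for bounded QSVT inversion*, arXiv:2611.23505.

[12] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer (1997).

[13] T. Saramäki, *A class of window functions with nearly minimum sidelobe energy for designing FIR filters*, Proc. IEEE ISCAS (1989).

[14] J. F. Kaiser, *Nonrecursive digital filter design using the $I_0$-sinh window function*, Proc. IEEE ISCAS (1974).

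[15] R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, J. ACM **48**, 778 (2001).

[16] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press (1995).

[17] E. M. Dyn'kin, *The pseudoanalytic extension*, J. Anal. Math. **60**, 45 (1993).

[18] V. Totik, *Weighted Approximation with Varying Weight*, Lecture Notes in Math. 1569, Springer (1994).

In the appendices, $K$ denotes a positive constant independent of the degree, which may change from line to line.

## A Proof of Lemma 1

*Existence.* Let $V=-c$ on $E$ and $V=0$ on $[-1,1]\setminus E$. This function is lower semicontinuous. By [12, Theorem I.1.3], there are a probability measure $\mu$ on $[-1,1]$ and a constant $C_c$ such that $u=C_c+\int\log|z-t|\,d\mu(t)$ satisfies $u\le V$ on $[-1,1]$ outside a polar set, and $u\ge V$ on $\operatorname{supp}\mu$.

An interval is non-thin at each of its points, even after removal of a polar set [16]. So $u\le V$ on all of $[-1,1]$, with equality on the support. By upper semicontinuity $u<0$ near $E$, so $\operatorname{supp}\mu\setminus E$ lies at positive distance from $E$. Thus $u$ is continuous on the support, and the continuity principle [16] makes it continuous on $\mathbb C$. The minimum principle gives $u\ge-c$ everywhere, so (2) holds.

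*Uniqueness, (a) and (b).* Let $v$ be subharmonic on $\mathbb C$, with $v\le\log(1+|z|)+O(1)$ and $v\le V$ on $[-1,1]$. Then $v-u_c$ is subharmonic off the support, bounded above at infinity, and at most zero on the support. Hence $v\le u_c$. This gives uniqueness. Taking $v=\frac1n\log|q/B|$, $v=u_{c'}$ and $v=tu_{c'}+(1-t)g$ gives (a) and (b).

*(c)* The function $u_c(x+iy)$ is even in $y$ and increasing in $|y|$. So each component of $\Omega_c$ is a union of vertical segments over one bounded real interval $J$. If $J$ missed $E$, it would carry no mass by (2). Then $u_c$ would be concave on $J$ and zero at both ends, which contradicts $u_c<0$.

*(d)* Suppose $z_0\in\overline{\Omega_c}\setminus\Omega_{c'}$. By (b), $u_c(z_0)=u_{c'}(z_0)=g(z_0)=0$, so $z_0$ is a point $x_0\in[-1,1]\setminus E$. By (c), it is an endpoint of one of the finitely many intervals of $\Omega_c\cap\mathbb R$. Say $u_c<0$ on $(x_0-r,x_0)$, with this interval disjoint from $E$. Neither $\mu_c$ nor $\mu_{c'}$ has mass there.

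The difference $u_c-u_{c'}$ is nonnegative and equals $c'-c$ on $E$. It is harmonic off the two supports, and hence positive there. In particular it is positive and harmonic in the disc $|z-x_0|<r$ slit along $[x_0,x_0+r)$. Hopf's lemma in the variable $\sqrt{x_0-z}$ gives
$$(u_c-u_{c'})(x_0-s)\ge\sqrt s/K$$
for small $s>0$. Concavity and $u_{c'}(x_0)=0$ give $u_{c'}(x_0-s)\ge-Ks$. So $u_c(x_0-s)>0$ for small $s$, a contradiction. ∎

## B Proof of Theorem 1

Theorem 2 gives $\limsup\epsilon_N^{1/N}\le e^{-c_*}$. For the converse, let $p_N$ attain the minimum in (1), and let $0<c<c'$.

Suppose $\epsilon_N\le e^{-c'N}$ for all large $N$. Lemma 1(a) gives
$$|p_{N+1}-p_N|\le2e^{(N+1)u_c}$$
for large $N$. Hence $p_N$ converges locally uniformly on $\Omega_c$. The limit extends $f$ and is bounded by one on $\Omega_c\cap[-1,1]$. So $c$ is admissible, which proves the first statement.

Now let $f$ equal a rational function $f_j$ on each interval $E_j$ of $E$. Suppose $\epsilon_N\le e^{-c'N}$ only along a subsequence. Let $R$ be a common denominator of the $f_j$, and take $k>\max_j\deg(Rf_j)$.

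By Markov's inequality, $(Rp_N)^{(k)}$ is $O(N^{2k})$ on $[-1,1]$ and $O(N^{2k}e^{-c'N})$ on $E$. By Lemma 1(a), it tends to zero locally uniformly on $\Omega_c$ along the subsequence. Markov's inequality also shows that $R(p_N-f_j)$ and its first $k-1$ derivatives tend to zero on $E_j$.

Integrating $k$ times, we find that $Rp_N\to Rf_j$ locally uniformly on the component of $\Omega_c$ containing $E_j$. By the maximum principle, $p_N$ itself converges locally uniformly there, including near the zeros of $R$. Every component contains some $E_j$, so $c$ is again admissible. Thus $\liminf\epsilon_N^{1/N}\ge e^{-c_*}$. ∎

## C Proof of Theorem 2

*The extension.* Choose $c<c_1<c_2<c_*$. Then $f$ is holomorphic on $\Omega_{c_2}$, and it is real on $\Omega_{c_2}\cap\mathbb R$ by Lemma 1(c). By Lemma 1(d), there is $\chi_0\in C_c^\infty(\Omega_{c_2})$ with $0\le\chi_0\le1$ and $\chi_0=1$ near $\overline{\Omega_{c_1}}$.

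We make this cutoff almost analytic, as in [17]. Write $z=x+iy$. In a thin strip about the real axis, replace $\chi_0$ by
$$\sum_{j=0}^7\partial_x^j\chi_0(x)\,\frac{(iy)^j}{j!},$$
and patch the two with a smooth cutoff in $y$. The result $\chi$ agrees with $\chi_0$ on $\mathbb R$. It still has compact support in $\Omega_{c_2}$, equals one near $\overline{\Omega_{c_1}}$, and satisfies $|\bar\partial\chi|\le K|y|^7$.

Put $F=\chi f$, extended by zero. Then $F=f$ on $E$ and $-1\le F\le1$ on $[-1,1]$. The support of $\bar\partial F$ is bounded and lies outside $\Omega_{c_1}$. Since $g(z)\ge\operatorname{arsinh}|y|$, Lemma 1(b) gives a constant $\gamma>0$ with

$$u_c(z)\ge\gamma|y|\quad\text{on }\operatorname{supp}\bar\partial F.\tag{7}$$

*The size of $Q$.* The measure $\mu_c$ has no atoms, so the nodes exist and are distinct. Their counting function differs from $m\mu_c([-1,t])$ by at most $\frac12$. The function $t\mapsto\log|z-t|$ has variation at most $2\log((|z|+1)/|y|)$ on $[-1,1]$. Integration by parts therefore gives

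$$\frac{|y|}{|z|+1}\le|Q(z)|\,e^{-mu_c(z)}\le\frac{|z|+1}{|y|}.\tag{8}$$

The maximum principle gives $u_c\le g$, and $u_c\le g_{E_j}-c$ for each interval $E_j$ of $E$. The Green function of an interval is $O(1/m)$ at distance $m^{-2}$ from that interval. Since $|Q(x)|\le|Q(x+im^{-2})|$ for real $x$, (8) yields

$$\|Q\|^2\le Km^4,\qquad\|Q\|_E^2\le Km^4e^{-2mc}.\tag{9}$$

*The interpolation error.* For real $x$, define
$$D(x)=\frac1\pi\int_{\mathbb C}\frac{\bar\partial F(z)}{(x-z)\,Q(z)^2}\,d^2z .$$
By (7) and (8),
$$|D(x)|\le K\int_{\mathbb R}|y|^{4}e^{-2m\gamma|y|}\,dy\le A_0m^{-5}=A .$$
The Cauchy–Pompeiu formula gives
$$F(x)-Q(x)^2D(x)=\frac1\pi\int_{\mathbb C}\bar\partial F(z)\,\frac{Q(z)^2-Q(x)^2}{(x-z)\,Q(z)^2}\,d^2z .$$
The right side is a polynomial in $x$ of degree at most $2m-1$. Because $D$ is bounded, this polynomial matches $F$ and $F'$ at every node. So it equals $H$. In particular, $D$ is real.

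*The correction.* Fix a real polynomial $\sigma$ with $\|\sigma-4F\|\le1$. Then
$$p=F-Q^2(D+A\sigma),\qquad|p-F|\le6AQ^2 .$$
By (9), $\|p-F\|=O(1/m)$ and $\|p-f\|_E=O(m^{-1}e^{-2mc})$. Take $m$ so large that $\|p-F\|\le\frac12$.

- Where $|F|\le\frac12$, we have $|p|\le1$.
- Where $F\ge\frac12$, we have $\sigma\ge1$, so $D+A\sigma\ge0$ and $0\le p\le F\le1$.
- Where $F\le-\frac12$, the same argument gives $-1\le p\le0$. ∎

## D Proof of Theorem 3

Put $M=N+1$, and note that $\cosh h=1/\cos\nu$ and $\tanh h=\sin\nu$. Let
$$P(\theta)=U_N(\cos\theta/\cos\nu),$$
where $U_N$ is the Chebyshev polynomial of the second kind.

*The coefficients.* With $X=te^{i\theta}$ and $Y=te^{-i\theta}$, the generating function of the $U_N$ gives
$$\sum_{N\ge0}(t\cos\nu)^N\,U_N\!\left(\frac{\cos\theta}{\cos\nu}\right)=\frac1{(1-X)(1-Y)-XY\sin^2\nu}=\sum_{r,s,k}\binom rk\binom sk X^rY^s\sin^{2k}\nu .$$
Hence $\cos^N\!\nu\;P(\theta)=\sum_{|n|\le N}w_{|n|}e^{in\theta}$.

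Let $\vartheta(\xi)=\Theta^\pm(\cos\alpha;\cos\xi)$. Its nonzero cosine coefficients have the parity of $N$. They are $2\alpha/\pi$ for $n=0$ and $4\sin(n\alpha)/(\pi n)$ for $n\ge1$. Both $P$ and $\vartheta$ are multiplied by $(-1)^N$ under a shift by $\pi$. Therefore
$$G_N(\cos\xi)=\frac1Z\int_{-\pi/2}^{\pi/2}P(\theta)\,\vartheta(\xi-\theta)\,d\theta,\qquad Z=\int_{-\pi/2}^{\pi/2}P(\theta)\,d\theta .$$

*The tails.* For $\nu\le\theta\le\pi/2$, the substitution $\cos\theta=\cos\nu\cos\phi$ gives
$$T(\theta):=\int_\theta^{\pi/2}P=\int_\phi^{\pi/2}\frac{\sin M\varphi\;d\varphi}{\sqrt{\cosh^2h-\cos^2\varphi}} .$$
The factor multiplying $\sin M\varphi$ is positive and decreasing. The second mean value theorem gives
$$T(\nu)\ge0,\qquad |T(\theta)|\le\tau:=\frac2{M\sinh h}.$$

The function $\vartheta$ has variation at most $2$ on any open interval of length $\pi$. Integrating by parts on the two tails, we obtain
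$$Z\,G_N(\cos\xi)=\int_{-\nu}^\nu P(\theta)\,\vartheta(\xi-\theta)\,d\theta+T(\nu)\big[\vartheta(\xi-\nu+0)+\vartheta(\xi+\nu-0)\big]+R,$$
with $|R|\le2\tau$.

Since $P>0$ on $[-\nu,\nu]$, the terms before $R$ equal $Z$ times an average of values of $\vartheta$ on $(\xi-\nu,\xi+\nu)$. If $\cos\xi\in D_\kappa(a)$, all these values equal $\Theta^\pm(a;\cos\xi)$. It therefore suffices to prove $2\tau/Z\le\delta$.

*The main lobe.* Substitute $\cos\theta=\cos\nu\cosh s$, and use $\cosh^2h-\cosh^2s\le(h-s)\sinh2h$. This gives
$$Z\ge2\int_0^h\frac{\sinh Ms\;ds}{\sqrt{\cosh^2h-\cosh^2s}}\ge\frac{e^{Mh}\,J(Mh)}{\sqrt{M\sinh2h}},$$
where
$$J(y)=\int_0^y\frac{e^{-r}-e^{r-2y}}{\sqrt r}\,dr=2e^{-y}\int_0^y\frac{\sinh(y-r)}{\sqrt r}\,dr .$$
The first expression shows that $J$ is increasing. Inserting $\sinh s\ge s+s^3/6$ in the second gives $J(2)\ge\frac{272}{35}e^{-2}\sqrt2>\sqrt2$. Thus, for $Mh\ge2$,
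$$\frac{2\tau}Z\le\frac{4e^{-Mh}}{\sqrt{M\tanh h}}=\delta .$$
Dividing $G_N$ by $1+\delta$ gives an error of at most $2\delta$. Solving $2\delta\le\epsilon$ for $M$ gives the stated degree. ∎

## E Proof of Theorem 4

The polynomial $p$ is odd because $F_b$ is odd and the nodes are symmetric. Interpolation reproduces $x/b$, so $F_b-H$ is the interpolation error of $F_b(x)-x/b$. That function extends as $0$ to $|\operatorname{Re}z|<b$, and as $b/z-z/b$ to the two half-planes $\pm\operatorname{Re}z>b$.

For real $x\ne\pm b$, Hermite's formula gives $F_b-H=Q^2D$, where
$$D(x)=\frac1{2\pi i}\int\frac{b/z-z/b}{(z-x)\,Q(z)^2}\,dz .$$
The integral runs over the positively oriented boundaries of the two half-planes. The arcs at infinity contribute nothing, since the integrand is $O(|z|^{-2m})$.

Let $S=\sum_j(b-x_j)^{-2}$. On the line $z=b+iy$,
$$\left|\frac bz-\frac zb\right|=\frac{|z-b|\,|z+b|}{b\,|z|}\le\frac{2|z-x|}b,\qquad|Q(z)|^2\ge Q(b)^2(1+Sy^2).$$
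The same bounds hold on the other line, by symmetry. Hence
$$|D(x)|\le\frac{2}{\pi b\,Q(b)^2}\int_{\mathbb R}\frac{dy}{1+Sy^2}=A .$$

Since $p=F_b-Q^2(D+Ax/b)$, we get $|p-F_b|\le BQ^2$ on $[-1,1]$. The points $\pm b$ are included by continuity.

Now suppose $B\|Q\|^2\le1$, and let $0\le x\le1$. Then $p\ge F_b-1\ge-1$. Also $F_b\le\min(1,x/b)$ and $AQ^2\le1$, so
$$p\le F_b+AQ^2(1-x/b)\le F_b+AQ^2(1-F_b)\le1 .$$
Oddness completes the proof. ∎

## F Proof of Theorem 5

*The extremal function.* For $\beta$ near $b$, apply the method of Sec. 2.1 to
$$\psi_\beta(z)=\sqrt{\frac{z^2-\beta^2}{(z^2-\Gamma^2)(z^2-1)}} .$$
The associated measure $\mu$ has density $|\psi_\beta|/\pi$ on the three intervals where $|x|\le\beta_-$ or $\beta_+\le|x|\le1$. Normalize its potential $v_\beta$ to vanish at $\beta$. Then $v_\beta=-c(\beta)$ on $E$, it vanishes on the rest of the support, and it is monotone in each gap. So $v_\beta=u_{c(\beta)}$.

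Put
$$s=\operatorname{sign}(b-\Gamma),\qquad\lambda=\sqrt{\frac{2b}{|b^2-\Gamma^2|(1-b^2)}},\qquad\ell=N^{-2/3},\qquad d=\Big(\frac{\log N}{\lambda N}\Big)^{2/3}.$$
The function $c$ is smooth near $b$, and $sc'(b)>0$. So for fixed real $\theta$ and $\beta=b+s(d+\theta\ell)+O(1/N)$,

$$Nc(\beta)=Nc(b)+CN^{1/3}\log^{2/3}N+\theta\,|c'(b)|\,N^{1/3}+O(1).\tag{10}$$

If $|\beta-b|=O(d)$ and $x$ lies between $b$ and $\beta$, integration of $\psi_\beta$ gives
$$-v_\beta(x)=\tfrac23\lambda\,|\beta-x|^{3/2}\,(1+O(d)).$$
In particular, if $|\beta-x|=d+\theta\ell+O(1/N)$, then

$$e^{Nv_\beta(x)}=(1+o(1))\;\ell\,\exp\!\big(-\theta\lambda^{2/3}\log^{1/3}N\big).\tag{11}$$

*Lower bound on the error.* This is a harmonic majorant argument, as in [11]. Fix $\theta>0$, and put $\beta=b+s(d+2\theta\ell)$ and $x_0=b+s\theta\ell$. Let $p$ attain the minimum in (1). Set $q=x-bp$ for amplification and $q=b-xp$ for inversion. In both cases
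$$\deg q\le N+1,\qquad\|q\|\le2,\qquad\|q\|_E\le\epsilon_N,\qquad q(x_0)\ge\theta\ell ,$$
where the last inequality uses $p(x_0)\le1$.

If $\epsilon_N\le2e^{-(N+1)c(\beta)}$, then Lemma 1(a) and (11) give $q(x_0)\le2e^{Nv_\beta(x_0)}=o(\ell)$. This is impossible for large $N$. By (10),

$$\log(1/\epsilon_N)\le Nc(b)+CN^{1/3}\log^{2/3}N+2\theta\,|c'(b)|\,N^{1/3}+O(1).\tag{12}$$

*The nodes.* Fix $\theta>0$ and let $m=\lfloor(N-1)/2\rfloor$. The mass $\mu([\beta_+,1])=\frac1\pi\int_{\beta_+}^1|\psi_\beta|\,dx$ is a smooth function of $\beta$ with negative derivative. We can therefore choose
$$\beta=b+s(d-\theta\ell)+O(1/N)$$
so that $m\mu([\beta_+,1])$ is an integer. Each of the three intervals of the support then splits into cells $I_j$ of mass $1/m$.

Following Totik [18], take $x_j=m\int_{I_j}t\,d\mu(t)$, the centroid of $I_j$. These nodes are distinct and symmetric. Let $Q=e^{mC_{c(\beta)}}\prod_j(x-x_j)$. We claim that

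$$|Q(b)|\ge e^{mv_\beta(b)},\qquad|Q(x)|\le Ke^{mv_\beta(x)}\quad(-1\le x\le1).\tag{13}$$

To prove this, write
$$\log|Q(x)|-mv_\beta(x)=\sum_jr_j(x),\qquad r_j(x)=m\int_{I_j}\log\frac{|x-x_j|}{|x-t|}\,d\mu(t).$$
No cell contains $b$, so Jensen's inequality gives $r_j(b)\ge0$. This is the first part of (13).

For the second part, divide the cells of each interval into two halves, and number each half from the nearer endpoint. This gives six families. Uniformly in $\beta$, the density behaves like the distance to the endpoint raised to the power $\frac12$ at $\pm\beta$, and to the power $-\frac12$ at $\pm\Gamma$ and $\pm1$. So the $k$th cell of a family has length
$$L_k\asymp k^{\gamma-1}m^{-\gamma},$$
with $\gamma=\frac23$ or $\gamma=2$, respectively. Let $\Delta_k$ be its distance from $x$.

- If $\Delta_k\ge L_k$, expand the logarithm about the centroid. The linear term integrates to zero, so $r_k\le L_k^2/(2\Delta_k^2)$.
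- If $\Delta_k<L_k$, then $r_k\le m\int_{I_k}\log(2L_k/|x-t|)\,d\mu(t)\le K$. Here we use that on the cell the density of $m\mu$ is at most $K(L_k\operatorname{dist}(t,\partial I_k))^{-1/2}$.

In both cases $r_k\le KL_k^2/(L_k+\Delta_k)^2$.

Let $k_0$ be the index of the cell in the family that is nearest to $x$, and let $k\ne k_0$. The segment from $x$ to the far end of the $k$th cell has length $L_k+\Delta_k$. It contains at least $\min(|k-k_0|,k/2)$ cells with indices in $[k/2,2k]$, and each has length comparable to $L_k$. Hence
$$r_k\le K\big(k^{-2}+|k-k_0|^{-2}\big).$$
Together with $r_{k_0}\le K$, this bounds $\sum_jr_j$ uniformly and proves (13).

*Upper bound on the error.* Apply Theorem 4 with these nodes. The cell adjacent to $\beta$ has length $O(\ell)$, so some node lies within $Kd$ of $b$. By (13) and (11), with $\theta$ replaced by $-\theta$,
$$B\le Kd\,e^{-Nv_\beta(b)}\le K\log^{2/3}N\,\exp\!\big(-\theta\lambda^{2/3}\log^{1/3}N\big)\longrightarrow0 .$$
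Since $\|Q\|\le K$, the condition $B\|Q\|^2\le1$ holds for large $N$. So $p$ is bounded by one, has degree at most $N$, and satisfies
$$\|p-f\|_E\le B\|Q\|_E^2\le Ke^{-2mc(\beta)} .$$
By (10),

$$\log(1/\epsilon_N)\ge Nc(b)+CN^{1/3}\log^{2/3}N-\theta\,|c'(b)|\,N^{1/3}-O(1).\tag{14}$$

Since $\theta>0$ is arbitrary, (12) and (14) prove the expansion. Letting $\theta$ tend to zero slowly enough with $N$ gives a sequence of polynomials from Theorem 4 that attains it. ∎
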